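# Exact Dimensional Reduction for the Yang-Lee Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yang-Lee edge of the Ising ferromagnet is believed to share its critical behavior with repulsive gases at negative activity, and hence with branched polymers in two more dimensions. The step from gas to polymers is a theorem, but the step from ferromagnet to gas has rested on field theory. We make it exact, in every dimension and at every temperature above $T_c$. The Ising model in an imaginary field is a hard-core gas with negative, exponentially decaying activities. At high temperature the gas can be chosen to have finitely many species and strictly finite range. The partition functions of the associated branched polymers and directed animals are moments of the distribution of Yang-Lee zeroes. For these models the exponent relations of Lai and Fisher, of Parisi and Sourlas, and of Cardy follow.

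## I. Introduction

In 1981 Parisi and Sourlas [1] proposed that branched polymers in $d+2$ dimensions are governed by the $d$-dimensional Ising ferromagnet in an imaginary magnetic field. Yang and Lee [2] had shown that the zeroes $i\alpha$ of its partition function all lie on the imaginary field axis. Above the critical temperature they keep a distance $h_c$ from the origin. Near this edge their density is expected to behave as $(\alpha-h_c)^\sigma$ [3], with an exponent which Fisher [4] traced to the $i\phi^3$ field theory.

The proposal was that the number of polymers of mass $N$ contains, besides its exponential growth, a factor $N^{-\theta}$ with $\theta=\sigma+2$. Cardy [5] argued that for directed polymers in $d+1$ dimensions the exponent is $\theta_D=\sigma+1$. Lai and Fisher [6] later conjectured that $\phi=\sigma+1$, where $\phi$ describes the singularity which Poland [7] had studied in the pressure of repulsive gases at negative activity.

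Part of this picture has since become exact. Dhar [8], Viennot [9] and Imbrie [10] expressed directed problems in terms of hard-core gases. Brydges and Imbrie [11] did the same for undirected polymers, and Kenyon and Winkler [12] gave an elementary proof of their formula.

However, all these results start from a gas. The link between the gas and the ferromagnet was made by Park and Fisher [13], and more directly in Cardy's review [14], by arguing that both lead to the same effective field theory. Kurtze and Fisher [15] found that the Yang-Lee problem reduces to dimers at negative activity, but only as $T\to\infty$. Heilmann and Lieb [16] related the Ising model to dimers at finite temperature, without identifying the edge with the first singularity of a Mayer series. Recent rigorous work on the first zero [17–19] concerns its monotonicity and its thermodynamic limit, and gases enter there only as limiting cases.

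Here we supply the missing link. For every $d$ and every $T>T_c$ we exhibit a short-ranged hard-core gas whose partition function at negative activity is that of the ferromagnet, and whose repulsive singularity is the Yang-Lee edge. If $B_N$ and $D_N$ are the partition functions of the corresponding branched polymers and directed animals, and $\mu$ is the distribution of zeroes, then
$$
NB_N=D_N=\int\cot^N\!\alpha\;d\mu(\alpha)\,.
$$
The starting point is simple. The expansion of moments in cumulants has the form of a Gruber-Kunz polymer gas [20], and a theorem of Shlosman [21] makes all its activities negative when the field is imaginary. It then remains to show that the gas is still short-ranged at the edge, and that its exponent is the Yang-Lee one. We also construct a second gas, of finite range and with explicit activities, which does the same job at high temperature.

## II. The Yang-Lee Edge and the Repulsive Gas

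### A. Zeroes and Ursell functions

Consider spins $s_x=\pm1$ in a cube $\Lambda\subset\mathbb Z^d$, $d\ge1$, of side at least two, with free boundary conditions. The nearest neighbor coupling is $K$, with $0<K<K_c$, and $v=\tanh K$. We write the field at $x$ as $ih_x$ and set
$$
Z_\Lambda(h)=\Big\langle \exp\Big(i\sum_x h_xs_x\Big)\Big\rangle_\Lambda\,, \tag{1}
$$
where the average is in zero field. We shall use four published facts.

(i) By the Yang-Lee theorem [2], in a uniform field
$$
Z_\Lambda(h)=\prod_{j=1}^{|\Lambda|}\frac{\sin(\alpha_j-h)}{\sin\alpha_j}\,,\qquad 0<\alpha_1\le\alpha_2\le\dots<\pi\,, \tag{2}
$$
and the $\alpha_j$ are symmetric about $\pi/2$.

(ii) Let $u_\Lambda(A)$ be the Ursell function, or joint cumulant, of the spins in $A$ at zero field. It vanishes for odd $|A|$. For $|A|=2k$, Shlosman [21] proved that
$$
b^\Lambda_A\equiv(-1)^{k-1}u_\Lambda(A)\ge0\,. \tag{3}
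$$
Camia, Jiang and Newman [17] proved that $b_A^\Lambda$ is non-decreasing, and $\alpha_1$ non-increasing, in each coupling. In particular $b_A^\Lambda$ increases to a limit $b_A$ as $\Lambda\uparrow\mathbb Z^d$.

(iii) Jiang and Newman [18] proved that $\alpha_1$ decreases to a limit $h_c$, which is positive precisely when $K<K_c$. A single bond already has a zero below $\pi/2$, so $h_c<\pi/2$.

(iv) In a real uniform field, $0\le\langle s_x;s_y\rangle\le Ce^{-m|x-y|}$, with $C$ and $m>0$ independent of $\Lambda$ and of the field. This follows from the FKG and GHS inequalities and exponential decay in zero field [22].

### B. Hard-core gases at negative activity

A hard-core gas is specified by a set of particle types $p$ and a symmetric relation of *conflict*, each type being in conflict with itself. Its partition function $\Xi$ is the sum, over sets of mutually non-conflicting types, of the product of their activities. We write the activities as $-y_p$. For finitely many types the Mayer expansion is the formal identity
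$$
F(y)\equiv-\log\Xi=\sum_{n\ge1}\frac1{n!}\sum_{p_1,\dots,p_n}m(G)\,y_{p_1}\cdots y_{p_n}\,. \tag{4}
$$
The graph $G$ joins $i$ and $j$ when $p_i$ and $p_j$ conflict, and $m(G)=(-1)^{n-1}\sum_H(-1)^{|H|}$, where $H$ runs over the edge sets of its connected spanning subgraphs. It is well known that $m(G)\ge0$, as is evident from (13) below. This has the following consequence, due to Shearer and to Scott and Sokal [23].

**Proposition 1.** *Suppose $y$ is joined to $0$ by a continuous path on which all $y_p\ge0$ and $\Xi>0$. Then (4) converges at $y$.*

A power series with non-negative coefficients is singular at the positive end of its interval of convergence. Hence (4) converges at $y\ge0$ if and only if $\Xi>0$ on the segment from $0$ to $y$, which is an open condition. By Fatou's lemma, convergence also passes to any limit point at which $\Xi>0$. It therefore holds along the whole path.

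## III. The Ferromagnet as a Repulsive Gas

### A. An exact identity

The particles of our first gas, which we call *molecules*, are the non-empty even sets $A$ of sites. Two molecules conflict when they intersect. We say that $A$ has a *leg* at each of its sites, and that its *weight* is $b_A^\Lambda$, or $b_A$ in infinite volume.

**Theorem 1.** *Let $t_x=\tan h_x$ and $y_A=b_A^\Lambda\prod_{x\in A}t_x$. Then*
$$
Z_\Lambda(h)=\Xi_\Lambda\,\prod_x\cos h_x\,. \tag{5}
$$
*The Mayer series converges absolutely if all $|t_x|<\tan\alpha_1$, and diverges if all $t_x=\tan\alpha_1$.*

To prove this, write $e^{ihs}=(1+its)\cos h$, and expand first in the $t_x$ and then in cumulants:
$$
\Big\langle\prod_x(1+it_xs_x)\Big\rangle_\Lambda=\sum_{\{A_1,\dots,A_n\}\ \text{disjoint}}\ \prod_{j=1}^n\Big(i^{|A_j|}u_\Lambda(A_j)\prod_{x\in A_j}t_x\Big)\,. \tag{6}
$$
By (3), each factor is $-y_{A_j}$. This gives (5). In a uniform field (2) now reads
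$$
\Xi_\Lambda=\prod_j(1-t\cot\alpha_j)\,, \tag{7}
$$
whose first positive zero is $\tan\alpha_1$. The rest follows from Proposition 1 and the positivity of the coefficients in (4). The argument applies to ferromagnetic pair couplings on any finite graph.

We shall need one estimate. Let $t_c=\tan h_c$ and set all $t_y=t\in(0,t_c)$. As a function of $t_x$ alone, $\Xi_\Lambda$ is affine and has no zero in $|t_x|<t_c$. Hence
$$
0\le\partial F/\partial t_x\le (t_c-t)^{-1}\,. \tag{8}
$$
By positivity of the coefficients, the same bound holds for $|\partial F/\partial t_x|$ whenever all $|t_y|\le t$. Thus, for real $h_x\in[-h,h]$ with $h<h_c$,
$$
Z_\Lambda>0\,,\qquad |\partial\log Z_\Lambda/\partial h_x|\le C(h)\,, \tag{9}
$$
uniformly in $\Lambda$.

### B. The gas is short-ranged

The identity (5) would say little if the singularity came from the sum over the shapes of a single molecule. The next result shows that this sum still converges beyond the edge, so that the singularity requires the repulsion.

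**Proposition 2.** *There are $t_1>t_c$ and $\kappa>0$ such that*
$$
\sum_{A\ni0}b_A\,t_1^{|A|}\,e^{\kappa\,\mathrm{diam}A}<\infty\,.
$$

We first control $|A|$. Fix a uniform $t\in(0,t_c)$, and let $\Xi_{\Lambda\setminus A}$ be the partition function with all molecules meeting $A$ removed. Then
$$
t\,\frac{\partial F}{\partial t_x}=\sum_{A\ni x}y_A\,\frac{\Xi_{\Lambda\setminus A}}{\Xi_\Lambda}\,.
$$
The logarithm of the ratio is the sum of those terms of (4) in which some molecule meets $A$. Keep only the terms consisting of a single nearest neighbor pair. There are at least $|A|/2$ of these, and by (ii) each is at least $vt^2$. With (8) this gives
$$
\sum_{A\ni x}b_A^\Lambda\,\big(te^{vt^2/2}\big)^{|A|}\le \frac t{t_c-t}\,.
$$
Choose $t$ so close to $t_c$ that $t_2=te^{vt^2/2}>t_c$. Letting $\Lambda\uparrow\mathbb Z^d$ shows that $\sum_{A\ni0}b_At_2^{|A|}<\infty$.

For the diameter we use a subharmonicity argument in the manner of Penrose and Lebowitz [24]. For $x\ne y$ let $g(t)=\partial^2F/\partial t_x\partial t_y$, evaluated in a uniform field. By (5),
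$$
g(t)=(1+t^2)^{-2}\langle s_x;s_y\rangle\,, \tag{10}
$$
with the correlation taken in the field $ih$.

Fix $\rho<\min(1,t_c)$. By (8) and Cauchy's estimate, $g$ is bounded on $|t|\le\rho$, uniformly in $x$, $y$ and $\Lambda$. On the imaginary diameter of this disc the magnetic field is real, so there $|g|\le C'e^{-m|x-y|}$ by (iv). Since $\log|g|$ is subharmonic in the right half-disc, it follows that $g(\rho/2)\le C''e^{-m'|x-y|}$, with $m'>0$ independent of $x$, $y$ and $\Lambda$.

On the other hand, the $n=1$ terms of (4) give
$$
g(\rho/2)\ge\sum_{A\ni x,y}b_A^\Lambda(\rho/2)^{|A|-2}\,.
$$
A set $A\ni0$ has a point at distance at least $\frac12\mathrm{diam}A$ from the origin. Hence $\sum_{A\ni0}b_A(\rho/2)^{|A|}e^{\kappa'\mathrm{diam}A}<\infty$ for $\kappa'<m'/2$. Hölder's inequality between our two bounds proves the Proposition, with $t_1=t_2^{1-\epsilon}(\rho/2)^\epsilon$, $\kappa=\epsilon\kappa'$ and $\epsilon$ small.

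### C. A gas of finite range

Let $\gamma=\arctan\sqrt v$. Our second construction applies whenever
$$
2d\gamma<h_c\,. \tag{11}
$$
To see what this condition means, we need the following.

**Proposition 3.** *For $0\le K<K_c$ and $K'>0$ we have $h_c(K+K')\ge h_c(K)-2d\gamma'$, where $\gamma'=\arctan\sqrt{\tanh K'}$ and $h_c(0)=\pi/2$.*

Indeed $e^{K'(ss'-1)}=\cos\gamma'(s-s')$. The partition function at coupling $K+K'$ is therefore a positive combination of partition functions at coupling $K$, with the field at each site shifted by at most $2d\gamma'$. By (9) these are all positive if $|h|+2d\gamma'<h_c(K)$.

Together with (ii), this shows that $h_c$ is continuous in $K$, so that (11) is an open condition. Taking $K=0$ gives $h_c\ge\pi/2-2d\gamma$. Hence (11) holds at least for
$$
\tanh K<\tan^2(\pi/8d)\,.
$$

Choose $\omega$ with $\gamma<\omega<h_c/2d$. Set $h_0=2d\omega$, $a=\tan\omega$, and
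$$
\tau=\frac{a^2-v}{a(1+v)}\,,\qquad w=\frac{v(1+a^2)^2}{a^2(1+v)^2}\,.
$$
Then $\tau>0$ and $0<w<1$. Comparing the coefficients of $1$, $s+s'$ and $ss'$ shows that
$$
(1+i\tau s)(1+i\tau s')-w=\frac{a^2-v}{a^2(1+v)^2}\,(1+vss')(1+ias)(1+ias')\,. \tag{12}
$$
This is a gauge transformation of the weak-graph type [25], chosen so that the constant term on the left is negative.

Give each site one *arm* for each bond of $\Lambda$ incident on it, and also one *leg*. The second gas has two kinds of particle.

- On each bond there may be a *dimer*, of weight $w$.
- At each site there may be *molecules*, which are non-empty even subsets of its arms and leg. One with $2k$ elements, of which $r$ are arms, has weight $T_{2k}\tau^r$. Here $T_2,T_4,T_6,\ldots=1,2,16,\ldots$ are the tangent numbers, defined by $-\log\cos h=\sum_k T_{2k}h^{2k}/(2k)!$.

Two molecules conflict if they share an arm or a leg. A dimer conflicts with itself and with any molecule using one of the two arms on its bond. Denoting the weights by $b_p$, we set $y_p=b_pt$ if $p$ has a leg, and $y_p=b_p$ otherwise.

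**Theorem 2.** *Assume (11). Let $t=\tan(h-h_0)$, and let $h_x=h-\omega(2d-\deg_\Lambda x)$, which equals $h$ except on the boundary. Then*
$$
\Xi_\Lambda=C_\Lambda\,\frac{Z_\Lambda(\{h_x\})}{\cos^{|\Lambda|}(h-h_0)}\,,
$$
*where $C_\Lambda=e^{O(|\Lambda|)}$ is positive and independent of $h$. The Mayer series converges for $h_0\le h<h_c$.*

To see this, multiply (12) over all bonds, multiply by $\prod_x(1+its_x)$, and average over independent uniform spins. The right-hand side gives the stated multiple of $Z_\Lambda$, since each bond contributes a field $i\omega$ at both of its ends.

On the left, place a dimer on each bond where the term $-w$ is chosen. What remains at each site is the average of a product of factors $1+i\tau s$, one for each arm not covered by a dimer, and one factor $1+its$. We expand this as in (6). The cumulants of a single spin are $(-1)^{k-1}T_{2k}$, so the result is the sum over disjoint molecules with activities $-y_p$. This proves the identity.

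For the convergence, start with $v=a=t=0$. Raise $a$ to its final value at $v=0$, where $w=0$ and $\tau=a$. Then raise $v$, and finally $t$. Along this path all $y_p\ge0$. Also, $\Xi_\Lambda$ is a positive multiple of an Ising partition function with coupling at most $K$ and all $h_x\in[0,h]$. This is positive by (ii) and (9), and Proposition 1 applies.

From now on we treat the two gases together. We put $h_0=0$ for the first, and for both we write
$$
t=\tan(h-h_0)\,,\qquad t_c=\tan(h_c-h_0)\,.
$$

## IV. Branched Polymers and Dimensional Reduction

### A. The polymer models

A *branched polymer* with $n$ monomers consists of particle types $p_1,\dots,p_n$ of the infinite gas, points $r_1,\dots,r_n\in\mathbb R^2$, and a tree $T$ on $\{1,\dots,n\}$. Monomers joined in $T$ must be in conflict and have $|r_i-r_j|=1$. All other conflicting pairs must have $|r_i-r_j|\ge1$. The weight is $\prod_ib_{p_i}/n!$, and the direction of each bond of $T$ is integrated with the measure $d\vartheta/2\pi$.

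For the first gas a monomer is the solid in $\mathbb Z^d\times\mathbb R^2$ formed by the product of $A$ with a disc of unit diameter. The polymer is then a tree of touching, non-overlapping solids.

The *mass* of a polymer is its total number of legs. Let $M(N,n)$ be the total weight, modulo translations, of polymers with mass $N$ and $n$ monomers, and let $B_N=\sum_nM(N,n)$. The formula of Brydges and Imbrie [11], in the form given in [12], states that for any graph $G$ on $n$ vertices
$$
m(G)=\sum_{T\subseteq G}\int\prod_{e\in T}\frac{d\vartheta_e}{2\pi}\prod_{ij\in G\setminus T}\mathbf 1\big[\,|r_i-r_j|\ge1\,\big]\,, \tag{13}
$$
where $T$ runs over spanning trees with bonds of unit length. Thus $M(N,n)$ is the coefficient per site of $t^N$ in the $n$-particle term of (4) for the infinite gas.

A *directed animal* is a finite set of pairs $(p,\ell)$, with $\ell=0,1,2,\ldots$ labeling an extra dimension. It has exactly one member at level $0$, called its base. No two members on the same level conflict, and each member at a level $\ell>0$ conflicts with one at level $\ell-1$. Viennot's theorem [9] states that $y_p\,\partial F/\partial y_p$ is the sum of $\prod y$ over directed animals with base $p$.

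Let $D_N$ be the sum of $\prod b$ over animals of mass $N$ whose base has a leg at the origin. Applying $t_0\,\partial/\partial t_0$ to (4), where $t_0$ is the variable attached to legs at the origin, gives $D_N=NB_N$.

### B. Polymer numbers as moments of the zeroes

Let $\mu$ be the limit of the probability measures $|\Lambda|^{-1}\sum_j\delta_{\alpha_j}$ as $\Lambda\uparrow\mathbb Z^d$.

**Theorem 3.** *The lowest point of the support of $\mu$ is $h_c$. For either gas, and all $N\ge1$,*
$$
NB_N=D_N=\int\cot^N(\alpha-h_0)\,d\mu(\alpha)\,. \tag{14}
$$
*Equivalently, if $f(h)=-\lim|\Lambda|^{-1}\log Z_\Lambda(h)$, then for $h_0\le h<h_c$*
$$
f(h)-f(h_0)+\log\cos(h-h_0)=\sum_{N\ge1}B_Nt^N\,. \tag{15}
$$

The passage to infinite volume is by monotonicity, as in [18]. A given sequence $p_1,\dots,p_n$ has at most $|\Lambda|$ translates inside $\Lambda$, and all but $o(|\Lambda|)$ of them are far from the boundary. Its weight in $\Lambda$ is at most its weight in infinite volume, and tends to it far from the boundary. Hence the Mayer coefficients per site in $\Lambda$ are bounded by $M(N,n)$ and converge to it. Since they are non-negative, the limit may be taken term by term in any sum.

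For the first gas, (7) then gives
$$
\frac1{|\Lambda|}\sum_j\cot^N\alpha_j\le D_N\,,\qquad \frac1{|\Lambda|}\sum_j\cot^N\alpha_j\to D_N\,.
$$
All the $\alpha_j$ lie in $[h_c,\pi-h_c]$. The convergence of these moments therefore shows that $\mu$ exists and satisfies (14) and (15).

Let $\alpha_*$ be the lowest point of its support, so that $\alpha_*\ge h_c$. For even $N$ the inequality above gives $\cot^N\alpha_1\le|\Lambda|\cot^N\alpha_*$. Letting $N\to\infty$ yields $\alpha_*\le\alpha_1$ for every $\Lambda$, and so $\alpha_*=h_c$.

For the second gas, (9) shows that the boundary fields in Theorem 2 change $\log Z_\Lambda$ only by $O(|\partial\Lambda|)$. The limit of $-|\Lambda|^{-1}\log[\Xi_\Lambda(t)/\Xi_\Lambda(0)]$ therefore gives (15). By (2), the left-hand side of (15) equals
$$
-\int\log\big[1-t\cot(\alpha-h_0)\big]\,d\mu(\alpha)\,.
$$
Comparing powers of $t$ gives (14), and completes the proof.

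As a check, the first gas has $D_2=\sum_{y\ne0}\langle s_0s_y\rangle=\chi-1$, where $\chi$ is the zero-field susceptibility. Differentiating the logarithm of (2) twice gives $\chi=\int\csc^2\alpha\,d\mu$, in agreement with (14).

The correlation functions reduce in the same way. For the first gas, let $n_x$ be the number of monomers with a leg at $x$. Then (4), (10) and (13) give, for $x\ne y$ and $0<h<h_c$,
$$
\sin^2\!h\,\cos^2\!h\;\langle s_x;s_y\rangle=\sum_{\text{polymers}}(\text{weight})\;t^{\text{mass}}\,n_xn_y\,,
$$
where polymers are counted modulo translations of $\mathbb R^2$ only. The correlation length of the ferromagnet in the field $ih$ is therefore that of the polymers along $\mathbb Z^d$.

## V. Critical Exponents

### A. The pressure of the gas

The exponent $\phi$ conventionally refers to a gas in which all activities are scaled together, whereas the field couples to the mass. We must therefore compare the two. Give each particle the activity $\lambda\,b_p\,t_c^{|p|}$, where $|p|$ is its number of legs. For $\lambda>0$ this is an ordinary hard-core gas with positive Boltzmann weights. Its pressure has the alternating Mayer series
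$$
P(\lambda)=-\sum_{N,n}M(N,n)\,t_c^N(-\lambda)^n\,. \tag{16}
$$
The following result says that the mass and the number of monomers are comparable, apart from exponentially rare polymers.

**Proposition 4.** *There is $\delta\in(0,1)$ such that $M(N,n)\,t_c^Ne^{\delta(N+n)}$ is summable over all pairs with $n<\delta N$ or $n>N/\delta$.*

In the first gas $n\le N/2$, so only the first case arises. We use the criterion of Kotecký and Preiss [26]. It states that if $\sum_{A'\cap A\neq\emptyset}y_{A'}e^{c|A'|}\le c|A|$ for all $A$, then the Mayer terms involving a molecule which meets $A$ sum to at most $c|A|$.

Choose $t_3\in(t_c,t_1)$ and $c=\log(t_1/t_3)$. By Proposition 2 the criterion holds for $y_A=\lambda_0b_At_3^{|A|}$ with some small $\lambda_0>0$. Hence $\sum M(N,n)\,t_3^N\lambda_0^n<\infty$. For $\delta$ small and $n<\delta N$ we have $t_c^Ne^{\delta(N+n)}\le t_3^N\lambda_0^n$, as required.

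In the second gas $n\ge N$, so only the second case arises. The relation (12) can be inverted continuously:
$$
2\omega=\arg\big[(1+i\tau)^2-w\big]\,,\qquad e^{2K}=\frac{|(1+i\tau)^2-w|}{1+\tau^2-w}\,.
$$
By Proposition 3 the inequalities $\gamma<\omega<h_c/2d$ are open. They therefore persist when $\tau$ and $w$ are both multiplied by $e^\epsilon$, with $\epsilon>0$ small.

Every molecule contains an arm, so this change multiplies every weight by at least $e^\epsilon$. Theorem 2 and (9), applied to the new parameters, bound the Mayer series per site. They give $\sum M(N,n)\,t_3^Ne^{\epsilon n}<\infty$ for some $t_3>0$. For $\delta$ small and $n>N/\delta$ we have $t_c^Ne^{\delta(N+n)}\le t_3^Ne^{\epsilon n}$. This completes the proof.

### B. The three relations

Let $\mathcal N(\epsilon)=\mu([h_c,h_c+\epsilon])$ be the density per site of zeroes within $\epsilon$ of the edge. For the first gas $N$ is understood to be even.

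**Theorem 4.** *For either gas, the series (16) has radius of convergence exactly $1$ and is singular at $\lambda=-1$. For any real $\sigma\ge-1$ the following are equivalent.*

*(a) $\mathcal N(\epsilon)=\epsilon^{\sigma+1+o(1)}$ as $\epsilon\downarrow0$.*

*(b) $B_N=t_c^{-N}N^{-\sigma-2+o(1)}$ as $N\to\infty$.*

*(c) $D_N=t_c^{-N}N^{-\sigma-1+o(1)}$ as $N\to\infty$.*

*(d) $|P^{(k)}(\lambda)|=(1+\lambda)^{\sigma+1-k+o(1)}$ as $\lambda\downarrow-1$, for one, and then for every, integer $k>\sigma+1$.*

*Thus, if any of the four exponents exists, they all do, and*
$$
\theta=\sigma+2\,,\qquad\theta_D=\sigma+1\,,\qquad\phi=\sigma+1\,.
$$

Let $I$ be a small interval with left endpoint $h_c$. On $I$ put
$$
x(\alpha)=-\log\big[t_c\cot(\alpha-h_0)\big]=\frac{\alpha-h_c}{L}+O\big((\alpha-h_c)^2\big)\,,
$$
where $L=\frac12\sin2(h_c-h_0)$. In (14) the rest of the support of $\mu$ contributes exponentially less. The exception is the mirror image of $I$ when $h_0=0$, which contributes equally. Hence, for some $c>0$,
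$$
D_Nt_c^N=q\int_Ie^{-Nx(\alpha)}\,d\mu(\alpha)+O(e^{-cN})\,, \tag{17}
$$
with $q=2$ for the first gas and $q=1$ for the second. Since $h_c$ lies in the support of $\mu$, this implies $D_N^{1/N}\to1/t_c$.

It also implies that, for any $\eta\in(0,1)$ and large $N$,
$$
C^{-1}\mathcal N(1/N)-Ce^{-cN}\le D_Nt_c^N\le C\,\mathcal N(N^{\eta-1})+Ce^{-cN^\eta}\,.
$$
So (a) is equivalent to (c). It is also equivalent to (b), because $D_N=NB_N$.

For the gas, define
$$
S_k(\epsilon)=\sum_{N\ge1}N^kB_Nt_c^Ne^{-\epsilon N}\,,\qquad P_k(\epsilon)=\sum_{N,n}n^kM(N,n)\,t_c^Ne^{-\epsilon n}\,.
$$
Proposition 4 gives, for $\epsilon>0$,
$$
\delta^kS_k(\epsilon/\delta)-C_k\le P_k(\epsilon)\le\delta^{-k}S_k(\delta\epsilon)+C_k\,. \tag{18}
$$
In particular (16) converges for $|\lambda|<1$. For $0<\epsilon\le1$ the same Proposition gives $P_0(-\epsilon)\ge S_0(-\delta\epsilon)-C=\infty$. The radius of convergence is therefore $1$, and since the series alternates, $\lambda=-1$ is singular.

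Now take $k\ge1$ and $\lambda=-e^{-\epsilon}$ with $\epsilon$ small. Then $|P^{(k)}(\lambda)|$ and $P_k(\epsilon)$ are bounded by multiples of each other, up to additive constants. By (17) the same is true of $S_k(\epsilon)$ and
$$
J(\epsilon)=\int_I(\epsilon+\alpha-h_c)^{-k}\,d\mu(\alpha)\,.
$$
In view of (18), statement (d) is therefore equivalent to $J(\epsilon)=\epsilon^{\sigma+1-k+o(1)}$.

We make two observations about $J$. First, $J(\epsilon)\ge(2\epsilon)^{-k}\mathcal N(\epsilon)$. Second, suppose that $\mathcal N(\epsilon)\le\epsilon^{\sigma+1+o(1)}$. Then a dyadic decomposition bounds the contribution to $J$ from $\alpha-h_c>u$ by $u^{\sigma+1-k+o(1)}$, while the remainder is at most $\epsilon^{-k}\mathcal N(u)$. Taking $u=\epsilon$ shows that (a) implies (d).

Conversely, given (d), the first observation yields the upper bound in (a). Taking $u=\epsilon^{1-\eta}$ in the second makes the contribution from $\alpha-h_c>u$ negligible, and leaves $\mathcal N(\epsilon^{1-\eta})\ge\epsilon^{\sigma+1+o(1)}$. As $\eta$ is arbitrary, (a) follows. This proves the Theorem.

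The amplitudes are related as well. For $\sigma>-1$ and $R>0$, Karamata's Tauberian theorem [27] applied to (17) shows that $\mathcal N(\epsilon)\sim R\,\epsilon^{\sigma+1}/(\sigma+1)$ if and only if
$$
B_N\sim q\,R\,\Gamma(\sigma+1)\,L^{\sigma+1}\,N^{-\sigma-2}\,t_c^{-N}\,.
$$
For the chain, $\sigma=-\frac12$ [2], and we recover the value $\theta=\frac32$ which Brydges and Imbrie found for spheres in three dimensions.

## VI. Conclusions

In the field-theoretic account [13,14], the Yang-Lee edge and the repulsive gas singularity are different critical points which flow to the same fixed point. We have seen that, throughout the high-temperature phase and in every dimension, the Yang-Lee edge is itself a repulsive gas singularity. Dimensional reduction thereby extends exactly to the ferromagnet for which Parisi and Sourlas proposed it. Below the edge, the complex Boltzmann weights are replaced by sums over polymers with positive weights.

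As in [8,11], these are identities between particular models. We have not proved that the exponents exist, or that they agree with those of other models such as hard spheres or lattice trees. When (11) fails we have only the first gas, whose molecules are unbounded in size. Their weights decay exponentially, but we have not shown that they remain small inside a very large polymer. It would be interesting to know whether a gas of strictly finite range exists at every temperature above $T_c$.
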